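\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dias}{\operatorname{dias}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\lmin}{\ell_{\min}}

\begin{document}

\title[Sweepouts and short geodesics on Finsler two-spheres]{Sweepouts by loops and short closed geodesics on non-reversible Finsler two-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Finsler two-sphere of Holmes--Thompson area $A$ either carries a locally minimizing closed geodesic of length at most $C\sqrt A$, or can be swept out by loops of length at most $C\sqrt A$. The constant is universal, and no reversibility is assumed. In particular, Croke's systolic inequality holds for all Finsler metrics on $S^2$. This last inequality has been stated before, with an argument that bounds the length of the shortest closed geodesic by the diastole over one-cycles. We give examples of Randers type showing that this bound is false for non-reversible metrics.
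\end{abstract}

\maketitle

\section{Introduction and Main Results}

On a two-sphere closed geodesics cannot be found by minimizing length in a homotopy class. Birkhoff~\cite{bi} found one by a min-max over families of loops sweeping out the sphere, and his method applies to every Finsler metric. It is much harder to estimate the length $\lmin$ of the shortest closed geodesic. We recall two Riemannian results in this direction.

\begin{theo}[Croke~\cite{cr}]\label{croke}
There is a constant $C$ such that $\lmin(g)\leq C\sqrt{\area(g)}$ for every Riemannian metric $g$ on $S^2$.
\end{theo}

\begin{theo}[Liokumovich, Nabutovsky and Rotman~\cite{lnr}]\label{lnr}
Let $D$ be a Riemannian $2$-disc with boundary of length $|\partial D|$, and let $p\in\partial D$. Then $\partial D$ can be contracted to $p$ through loops based at $p$ of length at most
$2|\partial D|+686\sqrt{\area(D)}+2\diam(D)$.
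\end{theo}

The constant in Theorem~\ref{croke} was improved in~\cite{nr,sa,ro}. The theorem does not follow directly from Birkhoff's min-max, because a sphere of unit area with three long thin legs has no sweepout by short loops~\cite[Remark 4.10]{sa}. One way around this is to use sweepouts by one-cycles, which may have several components. The resulting min-max value is the \emph{diastole}. It is bounded by a multiple of the square root of the area~\cite{bs}, and for Riemannian metrics on $S^2$ it satisfies
\begin{equation}\label{sysdias}
\lmin\leq\dias,
\end{equation}
see Calabi and Cao~\cite{cc}.

\'Alvarez Paiva, Balacheff and Tzanev~\cite[Theorem VI]{apbt} stated the extension of Theorem~\ref{croke} to all Finsler metrics, with the Holmes--Thompson area. Their argument, like the later improvements of the constant in~\cite{li,ba}, goes through the diastole. A Finsler metric is dominated by a Riemannian metric of comparable area, this bounds its diastole, and one concludes by~\eqref{sysdias}. The statement has become a point of reference in contact dynamics, since no such inequality holds for general Reeb flows~\cite{abhs}.

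However, \eqref{sysdias} depends on reversibility. The min-max cycle may consist of two loops meeting at a point, which form a closed geodesic only after one of them is reversed. For a non-reversible metric this operation changes both the length and the geodesic equation. Two questions arise.
\begin{enumerate}
\item[a)] Does~\eqref{sysdias} hold for non-reversible Finsler metrics?
\item[b)] If not, is there a mechanism that produces a closed geodesic of length controlled by the area, and that works uniformly in the reversibility?
\end{enumerate}
We answer a) in the negative and b) in the affirmative.

\subsection{Main results}

Let $F$ be a Finsler metric on $S^2$. We write $\area(F)$ for its Holmes--Thompson area and $W(F)$ for its Birkhoff width, the min-max value of the length over sweepouts by loops. A closed geodesic is \emph{locally minimizing} if it minimizes length among all loops $C^0$-close to it. Precise definitions are in \S~\ref{basics}.

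\begin{theo}\label{main1}
There is a universal constant $C$ such that every Finsler metric $F$ on $S^2$, reversible or not, satisfies at least one of the following.
\begin{itemize}
\item[(i)] There is a locally minimizing closed geodesic of length at most $C\sqrt{\area(F)}$.
\item[(ii)] $W(F)\leq C\sqrt{\area(F)}$.
\end{itemize}
\end{theo}

Neither alternative can be dropped, as the round sphere and the three-legged spheres show. Since $\lmin\leq W$ for every Finsler metric, we obtain the systolic inequality without using~\eqref{sysdias}.

\begin{cor}\label{cor1}
Every Finsler metric $F$ on $S^2$ satisfies $\lmin(F)\leq C\sqrt{\area(F)}$.
\end{cor}

If the flag curvature is positive, then the second variation of a closed geodesic in the direction of its parallel normal field is negative. This excludes (i).

\begin{cor}\label{cor2}
Every Finsler metric $F$ on $S^2$ with positive flag curvature satisfies $W(F)\leq C\sqrt{\area(F)}$.
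\end{cor}

Our second result shows that Corollary~\ref{cor1} was in need of a different proof.

\begin{theo}\label{main2}
There are Randers metrics $F$ on $S^2$ with $\dias(F)<\lmin(F)$. They can be chosen arbitrarily $C^\infty$-close to a fixed Riemannian metric.
\end{theo}

\begin{remark}
The statement of Corollary~\ref{cor1} is that of~\cite[Theorem VI]{apbt}. What we add is the stronger Theorem~\ref{main1}, the failure of~\eqref{sysdias}, and a proof that avoids it. The estimates for the diastole in~\cite{apbt,li,ba} are not affected by Theorem~\ref{main2}. Our constant $C$ is effective but large, and we do not recover the explicit bounds for $\lmin$ given in~\cite{li,ba} in the non-reversible case.
\end{remark}

Several ingredients of the proof have Riemannian precedents. The alternative between minimizing and sweeping out goes back to Croke~\cite{cr}. The induction on area, in which curves are kept attached to a base point by a doubled path, follows the pattern of~\cite{lnr}. Short geodesics surrounding three punctures are studied, also for non-reversible metrics, by Jabbour and Sabourau~\cite{js}. For a recent estimate of another width on Riemannian spheres without stable closed geodesics, see~\cite{mr}.

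\subsection{Outline of the main arguments}

\subsubsection{Sweeping out long legs}

As in~\cite{apbt}, we dominate $F$ by a Riemannian metric $g$ of comparable area. If the diameter of $g$ is comparable to the square root of its area, Theorem~\ref{lnr} provides the sweepout. In general $(S^2,g)$ looks like a tree of long thin legs. A loop can slide along one path in this tree, but it has to be pulled over every other leg while it stays attached to the base of that leg.

A leg that is long for $g$ may be short for $F$, since the way up and the way down can use different routes. We show that a loop can be pulled over a leg if there are short routes up and down which do not wind much around the leg relative to each other. We call such a pair of routes a \emph{tether}.

Tethers come from a minimization. Choose three tips and take a shortest loop with three distinct winding numbers around them. If it avoids the tips, it is a locally minimizing closed geodesic. If it reaches a tip, then its minimality restricts its self-intersections, and it contains a tether. So, when (i) fails, at most two of any three legs lack a short tether. This holds at every scale, and for that reason the lengths of nested tethers form a geometric series. Throughout the construction, only paths that are short for $g$ are ever reversed.

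\subsubsection{The examples}

On a hyperbolic thrice-punctured sphere with capped cusps, the shortest closed geodesics are figure-eight curves. If $a-b$ is one of them, then there is a sweepout whose longest cycle is $a+b$. We add a small $1$-form that shortens $a+b$ and leaves all shortest closed geodesics, and their lengths, unchanged.

\section{Preliminaries}

\subsection{Finsler metrics and sweepouts}\label{basics}

Finsler metrics are smooth off the zero section and strongly convex, and are not assumed to be reversible. If $B^*_x\subset T_x^*S^2$ is the dual unit ball of $F$, then
\[
\area(F)=\frac1\pi\int_{S^2}|B_x^*|\,dx,
\]
where $|B_x^*|$ is the Lebesgue measure in the coordinates dual to $x$. The length of a path $\alpha$ is denoted by $F(\alpha)$, and $\bar\alpha$ is the reversed path.

Paths are piecewise smooth unless stated otherwise. A homotopy is a continuous family of rectifiable paths, and its \emph{width} is the supremum of their $F$-lengths. A \emph{sweepout by loops} is a homotopy of free loops that starts and ends at constant loops and induces a map $S^2\to S^2$ of degree $\pm1$. The infimum of the widths of such sweepouts is $W(F)$. Birkhoff's argument gives $\lmin(F)\leq W(F)$; see~\cite{rad} for the variational theory in the non-reversible case.

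The diastole $\dias(F)$ is the infimum of $\sup_tF(z_t)$ over continuous families $(z_t)$ of integral one-cycles that represent a non-trivial element of $\pi_1(\mathcal Z_1(S^2;\Z),0)$.

The next lemma is a form of the comparison used in~\cite{apbt}. A short proof is in the appendix.

\begin{lemma}\label{dominate}
For every Finsler metric $F$ on $S^2$ there is a smooth Riemannian metric $g$ with $F(v)\leq\sqrt{g(v,v)}$ for all $v$, and $\area(g)\leq 300\area(F)$.
\end{lemma}

Until the end of Section~\ref{sec_main1} we fix $F$ and such a $g$. Distances and areas refer to $g$, and $|\alpha|$ is the $g$-length of $\alpha$. Thus
\[
F(\alpha)\leq|\alpha|\qquad\text{and}\qquad F(\bar\alpha)\leq|\alpha|.
\]
The symbol $O(s)$ stands for a quantity bounded by a universal constant times $s$.

\subsection{The cost of a disc}

A \emph{disc} in $S^2$ is a closed embedded disc with smooth boundary. We also use abstract discs obtained by cutting an annulus in $S^2$ along an arc orthogonal to its boundary. These have four right-angled corners, and they inherit $F$ and $g$.

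\begin{defi}
A disc $D$ has \emph{cost at most $c$} if any two paths $\alpha,\beta$ in $D$ with the same endpoints, both on $\partial D$, are joined by a homotopy in $D$ with fixed endpoints and of width at most $\max\{F(\alpha),F(\beta)\}+c$.
\end{defi}

The following lemma is our only use of Theorem~\ref{lnr}. It is important that $c$ appears in the conclusion with coefficient one. The proof is in the appendix.

\begin{lemma}\label{holes}
Let $D$ be a disc with $\area(D)\leq s^2$ and $|\partial D|\leq100s$. Let $H_1,\dots,H_k\subset\inte D$, $k\geq0$, be disjoint discs of cost at most $c\geq 0$, with $\sum|\partial H_i|\leq s$. Assume that every point of $D\setminus\bigcup\inte H_i$ is within distance $100s$ of $\partial D$. Then $D$ has cost at most $c+O(s)$.
\end{lemma}

\subsection{Branches}

The \emph{size} of a disc $\Omega\subset S^2$ is $\max\{|\partial\Omega|,\sqrt{\area(\Omega)}\}$.

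\begin{lemma}\label{branches}
Let $\Omega\subset S^2$ be a disc of size at most $s$. There is a finite family of discs in $\inte\Omega$, called \emph{branches}, such that any two of them are disjoint or one lies in the interior of the other, and the following holds. If $\Omega'$ is $\Omega$ or a branch, call the maximal branches in $\inte\Omega'$ the \emph{children} of $\Omega'$.
\begin{itemize}
\item[(i)] The boundaries of all the branches have total $g$-length at most $s/2$.
\item[(ii)] Every point of $\Omega'$ that is not interior to a child is joined to $\partial\Omega'$ by a path in $\Omega'$ of $g$-length at most $16s$.
\item[(iii)] There is $s_0>0$, depending only on $g$, such that the family is empty if $s\leq s_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $d$ be the distance to $S^2\setminus\inte\Omega$, and let $f$ be a smooth function with $|f-d|\leq s/10$ and $|\nabla f|\leq2$. By the coarea formula there are regular values $r_k\in(10ks-5s,10ks)$, $k\geq1$, with $\sum_k|f^{-1}(r_k)|\leq s/2$. Indeed, these intervals are disjoint and have length $5s$, while $\int_\Omega|\nabla f|\leq 2s^2$.

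Let $U_k$ be the component of $\{f\leq r_k\}$ that contains $S^2\setminus\inte\Omega$. It is a connected compact subsurface of $S^2$. Hence the closures of the components of its complement are disjoint discs, which we call the branches of level $k$. We give $\Omega$ level $0$ and put $r_0=0$. Since $U_k\subset\inte U_{k+1}$, the children of a disc of level $k$ are the branches of level $k+1$ inside it. Property (i) is clear.

Let $\Omega'$ have level $k$ and let $z$ be a point as in (ii). Then $z\in U_{k+1}$, so $d(z)\leq r_{k+1}+s/10$. A shortest path from $z$ to $\partial\Omega$ first meets $\partial\Omega'$ at a point where $d\geq r_k-s/10$. As $r_{k+1}-r_k<15s$, this proves (ii).

Choose $s_0$ so that every ball of radius $s\leq s_0$ has area greater than $s^2$. If there is a branch, then $\Omega$ contains a ball of radius $s$. This proves (iii).
\end{proof}

\section{Proof of Theorem~\ref{main1}}\label{sec_main1}

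Put $L=\sqrt{\area(g)}$. By Lemma~\ref{dominate} it suffices to prove that $W(F)=O(L)$ under the assumption
\begin{equation}\label{standing}
\text{$F$ has no locally minimizing closed geodesic of length at most $100L$.}
\end{equation}
In \S~\ref{tethers} we use~\eqref{standing} to produce tethers. In \S~\ref{chains} we use tethers to estimate the cost of a disc in terms of the costs of its branches. The induction on scales is in \S~\ref{induction}, and the sweepout is assembled in \S~\ref{assemble}.

\subsection{Tethers and forks}\label{tethers}

\begin{defi}
Let $\Omega$ and $X\subset\inte\Omega$ be discs in $S^2$. A \emph{tether} from $\Omega$ to $X$ is a pair of paths in the annulus $\Omega\setminus\inte X$, namely $\delta^+$ from $\partial\Omega$ to $\partial X$ and $\delta^-$ from $\partial X$ to $\partial\Omega$, such that:
\begin{itemize}
\item[(i)] they meet the boundary of the annulus only at their endpoints;
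\item[(ii)] in the universal cover of the annulus, a lift of $\delta^+$ meets at most three lifts of $\delta^-$.
\end{itemize}
Its length is $F(\delta^+)+F(\delta^-)$. The disc $\Omega$ is \emph{$T$-shallow} if for every disc $X\subset\inte\Omega$ there is a tether from $\Omega$ to $X$ of length at most $T$.
\end{defi}

Passing to subarcs, one sees that every disc contained in a $T$-shallow disc is $T$-shallow.

The winding numbers of a loop in $S^2$ around the points of its complement are defined up to a common additive constant. So it makes sense to say that some of them are distinct.

\begin{lemma}\label{tripod}
Let $\Omega_1,\Omega_2,\Omega_3\subset S^2$ be disjoint discs. Let $\omega$ be a loop that misses their interiors and has pairwise distinct winding numbers around them. If $F(\omega)\leq T\leq100L$, then one of the three discs is $T$-shallow.
\end{lemma}

\begin{proof}
Suppose not. For each $i$ choose a disc $X_i\subset\inte\Omega_i$ such that there is no tether from $\Omega_i$ to $X_i$ of length at most $T$. Consider the rectifiable loops in the compact surface $P=S^2\setminus\bigcup\inte X_i$ that have pairwise distinct winding numbers around $X_1,X_2,X_3$. By the Arzel\`a--Ascoli theorem there is one, $\sigma$, of least $F$-length. Let $w_1,w_2,w_3$ be its winding numbers. It is not constant, it satisfies $F(\sigma)\leq T$, and it is a geodesic of $F$ away from $\partial P$.

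If $\sigma$ missed $\partial P$ it would be a locally minimizing closed geodesic, contradicting~\eqref{standing}. So we may assume that it meets $\partial X_1$. It is not contained in $\Omega_1$, because $w_2\neq w_3$. Hence $\sigma$ has a subarc with endpoints on $\partial\Omega_1$, and otherwise in $\inte\Omega_1$, that meets $\partial X_1$. Let $\delta^+$ be the part of this subarc before its first point on $\partial X_1$, and $\delta^-$ the part after its last point on $\partial X_1$.

Suppose that $\delta^+(t)=\delta^-(u)$. The part of the subarc between these two parameters is a loop $\sigma'$ in $\Omega_1\setminus\inte X_1$. Let $k$ be the number of times it goes around this annulus. Intersections of a fixed lift of $\delta^+$ with different lifts of $\delta^-$ give different values of $k$. If $\sigma'$ is constant then $k=0$. Otherwise, deleting $\sigma'$ from $\sigma$ gives a strictly shorter loop in $P$, with winding numbers $w_1-k,w_2,w_3$. By minimality these are not pairwise distinct. Thus
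\[
k\in\{0,\ w_1-w_2,\ w_1-w_3\},
\]
and $(\delta^+,\delta^-)$ is a tether of length at most $T$. This contradicts the choice of $X_1$.
\end{proof}

\begin{defi}
A \emph{fork of scale $s$} consists of two disjoint discs $\Omega_1,\Omega_2\subset S^2$ of size at most $s$, neither of which is $100s$-shallow, together with a simple arc $\zeta$ from $\partial\Omega_1$ to $\partial\Omega_2$ that meets the discs only at its endpoints and has $|\zeta|\leq40s$.
\end{defi}

\begin{lemma}\label{fork}
A disc that is disjoint from a fork of scale $s\leq L$ is $100s$-shallow.
\end{lemma}

\begin{proof}
Let $a,b$ be the positively oriented boundaries of $\Omega_1,\Omega_2$, based at the endpoints of $\zeta$. The loop $\omega=a\,\zeta\,\bar b\,\bar\zeta$ satisfies $F(\omega)\leq|\omega|\leq82s$. Its winding numbers around $\Omega_1$, $\Omega_2$ and the given disc are $1$, $-1$ and $0$. Apply Lemma~\ref{tripod} with $T=100s$.
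\end{proof}

\subsection{Homotopies along a chain of branches}\label{chains}

Let $\Omega\subset S^2$ be a disc of size at most $s$, with branches as in Lemma~\ref{branches}. A \emph{chain} is a sequence $\Omega=\Omega_0\supset\Omega_1\supset\dots\supset\Omega_m$, $m\geq0$, in which each disc is a child of the previous one. Its \emph{side branches} are the children of $\Omega_0,\dots,\Omega_m$ that do not belong to it. The estimates below do not depend on $m$.

\begin{prop}\label{ladder}
Suppose that all side branches of some chain have cost at most $c$.
\begin{itemize}
\item[(i)] With either orientation, $\partial\Omega$ is freely null-homotopic in $\Omega$ by a homotopy of width at most $c+O(s)$.
\item[(ii)] If $\Omega$ is $T$-shallow, then $\Omega$ has cost at most $c+O(s+T)$.
\end{itemize}
\end{prop}

For $m=0$ this follows from Lemma~\ref{holes}. In the rest of \S~\ref{chains} we prove it for $m\geq1$.

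\subsubsection{Cells and moves}

Let $\gamma_j$ be the positively oriented boundary of $\Omega_j$, based at a point $v_j$. For $j<m$ let $A_j=\Omega_j\setminus\inte\Omega_{j+1}$. There is a simple smooth arc $\zeta_j\subset A_j$ from $v_j$ to $v_{j+1}$ with $|\zeta_j|\leq20s$, which misses the side branches and meets $\partial A_j$ orthogonally and only at its endpoints. To obtain it, take a path given by Lemma~\ref{branches}(ii), reroute it along the boundaries of the side branches, extend it along $\gamma_j$ and $\gamma_{j+1}$, erase loops, and perturb.

Cutting $A_j$ along $\zeta_j$ gives a disc $R_j$. We call $R_0,\dots,R_{m-1}$ and $\Omega_m$ the \emph{cells}. By Lemma~\ref{holes}, with the side branches as the discs $H_i$, every cell has cost at most $c+O(s)$.

A \emph{move} on a path replaces a subpath that lies in a cell, with endpoints on the boundary of that cell, by another path in the cell with the same endpoints. For $R_j$ this is understood in the cut-open disc. By the definition of cost we have:
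\begin{quote}
\emph{If two paths are related by a finite sequence of moves, and all paths in the sequence have $F$-length at most $\Lambda$, then they are joined by a homotopy in $\Omega$ with fixed endpoints and of width at most $\Lambda+c+O(s)$.}
\end{quote}

One move in $R_j$ turns $\gamma_j$ into $\zeta_j\gamma_{j+1}\bar\zeta_j$. Sliding the base point along $\zeta_j$ deforms this loop to $\gamma_{j+1}$. Finally, one move in $\Omega_m$ contracts $\gamma_m$. The same works with the opposite orientation, and (i) is proved.

For (ii), let $G$ be the graph with vertices $v_j$ and edges $\gamma_j$, $\zeta_j$. A path in $G$ is called \emph{bounded} if it consists of a universally bounded number of edges or parts of edges. Such a path has $g$-length $O(s)$. Identify the universal cover of $\Omega\setminus\inte\Omega_m$ homeomorphically with the strip $\R\times[0,m]$, in such a way that the deck group consists of the integer translations and the lifts of $R_j$ are the squares $[k,k+1]\times[j,j+1]$. Then $G$ lifts to the integer grid. Two bounded grid paths with the same endpoints lie in a rectangle made of a bounded number of squares. Therefore they are related by moves through bounded grid paths.

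\subsubsection{Contracting the loops $\gamma_j$ with fixed base point}

\begin{lemma}\label{based}
Each $\gamma_j$ is related to the constant path at $v_j$ by moves through paths of $F$-length $O(s+T)$.
\end{lemma}

\begin{proof}
For $j=m$ one move suffices, so let $j<m$. Since $\Omega_j$ is $T$-shallow, there is a tether $(\delta^+,\delta^-)$ from $\Omega_j$ to $\Omega_m$ of length at most $T$. After a small perturbation both paths are transverse to $G$ and miss its vertices. They still form a tether, of length at most $T+s$.

Let $p=(p_1,p_2)$ be a lift of $\delta^+$, and let $q=(q_1,q_2)$ be a lift of the reverse of $\delta^-$. Both are parametrized by $[0,1]$ and run in $\R\times[j,m]$ from the bottom to the top. We choose them so that $|q_1(0)-p_1(0)|\leq1$.

On the square $[0,1]^2$ consider the function $p_2(t)-q_2(u)$. It is non-negative on the sides $u=0$ and $t=1$, and non-positive on the sides $t=0$ and $u=1$. Hence its zero set contains a compact connected set $Z$ through $(0,0)$ and $(1,1)$. Otherwise an arc missing the zero set would separate these corners, and the function would change sign along it. This is the usual mountain climbing argument.

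If $q_1(u)-p_1(t)$ takes an integer value $k$ on $Z$, then $p$ meets the lift $q-(k,0)$. This happens for at most three integers $k$. The range of $q_1(u)-p_1(t)$ on $Z$ is an interval, so it has length at most $4$. Therefore
\begin{equation}\label{close}
p_2(t)=q_2(u)\quad\text{and}\quad|q_1(u)-p_1(t)|\leq5\qquad\text{for all }(t,u)\in Z.
\end{equation}

Let $0=t_0<\dots<t_M=1$ and $0=u_0<\dots<u_N=1$ be the times at which $p$ and $q$ lie on the grid. Between consecutive times each path stays in one square. The rectangles $[t_a,t_{a+1}]\times[u_b,u_{b+1}]$ that meet $Z$ have a connected union. Following their sides, we find a sequence of pairs $(a,b)$ from $(0,0)$ to $(M,N)$ in which each step changes one index by one. By~\eqref{close}, for every pair in the sequence the points $p(t_a)$ and $q(u_b)$ are joined by a bounded grid path $\kappa$. To the pair we associate the path
\begin{equation}\label{partial}
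p|_{[0,t_a]}\cdot\kappa\cdot\overline{q|_{[0,u_b]}}.
\end{equation}
Its last factor projects to a final segment of $\delta^-$, traversed in the direction of $\delta^-$. Hence its $F$-length is at most $T+O(s)$.

Different choices of $\kappa$ are related by moves. The paths associated with consecutive pairs are also related by moves: one move exchanges the arc $p|_{[t_a,t_{a+1}]}$, or the corresponding arc of $\bar q$, for a path in the boundary of its square, and then we change $\kappa$. Write $\sim$ for being related by moves through paths of $F$-length $O(s+T)$. Projecting to $\Omega$, we obtain
\[
\kappa_0\sim\delta^+\kappa_1\delta^-,
\]
where $\kappa_0$ is a bounded path in $\gamma_j$ and $\kappa_1$ is a bounded path in $\gamma_m$.

Now repeat the construction~\eqref{partial}, with the same sequence of pairs, for the lift $q+(1,0)$. This gives
\[
\kappa_0'\sim\delta^+\kappa_1'\delta^-,
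\]
where $\kappa_0'$ differs from $\kappa_0$ by one full turn around $\gamma_j$. A single move in the cell $\Omega_m$ turns $\kappa_1$ into $\kappa_1'$. Thus $\kappa_0\sim\kappa_0'$. Composing with bounded paths in $\gamma_j$ and cancelling backtracks, which can be done by moves, we obtain the lemma.
\end{proof}

The same conclusion follows for $\bar\gamma_j$, since $\bar\gamma_j\sim\bar\gamma_j\gamma_j$ and the last path cancels. Given two bounded paths in $G$ with the same endpoints, we can therefore insert a bounded number of turns into one of them so that they have lifts with the same endpoints. Consequently
\begin{equation}\label{star}
\text{any two bounded paths in $G$ with the same endpoints satisfy }\kappa\sim\kappa'.
\end{equation}

\subsubsection{Straightening an arbitrary path}

For $j<m$ put $G_j=\gamma_j\cup\zeta_j\cup\gamma_{j+1}$. Take a tether from $\Omega$ to $\Omega_m$, perturbed as above. Its path $\delta^+$ contains subarcs with disjoint parameter interiors, one for each $j$, that cross $A_j$ from $\gamma_j$ to $\gamma_{j+1}$. Extend the $j$-th subarc along $\gamma_j$ and $\gamma_{j+1}$ to a path $\eta_j\subset A_j$ from $v_j$ to $v_{j+1}$. By Lemma~\ref{branches}(i),
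\begin{equation}\label{sum}
\sum_jF(\eta_j)\leq T+s+2\sum_j|\gamma_j|\leq T+4s.
\end{equation}

We have $\eta_j\sim\zeta_j$. Indeed, $\eta_j$ is a finite concatenation of paths in $R_j$ with endpoints on $\partial R_j$. Suppose that the first few of them have been replaced by a path in $G_j$ with at most three edges. One move replaces the next one by a path in $\partial R_j$, and by~\eqref{star} we return to a path with at most three edges.

A \emph{standard path} to a point $z\in G$ is a path $\eta_0\cdots\eta_{j-1}\kappa$, where $z\in G_j$ and $\kappa$ is a path in $G_j$ from $v_j$ to $z$ with at most three edges. By~\eqref{sum} it has $F$-length $O(s+T)$. By~\eqref{star} and the relation $\eta_j\sim\zeta_j$, any two standard paths to the same point are related by $\sim$.

Let $\alpha$ be a path in $\Omega$ with endpoints on $\partial\Omega$. After a small homotopy, which adds at most $s$ to its length, $\alpha=\alpha_1\cdots\alpha_n$, where $\alpha_i$ lies in a cell and has its endpoints $z_{i-1},z_i$ on the boundary of that cell. This boundary lies in some $G_j$. By one move and~\eqref{star}, a standard path to $z_{i-1}$ followed by $\alpha_i$ is related to a standard path to $z_i$, through paths of $F$-length at most $F(\alpha_i)+O(s+T)$.

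Let $\kappa,\kappa'$ be arcs of $\gamma_0$ from $v_0$ to the two endpoints of $\alpha$. They are standard paths. Applying the last statement for $i=1,\dots,n$, we relate $\kappa\alpha$ to $\kappa'$, and hence $\alpha$ to $\bar\kappa\kappa'$, by moves through paths of $F$-length at most $F(\alpha)+O(s+T)$. The path $\bar\kappa\kappa'$ depends only on the endpoints of $\alpha$. This completes the proof of Proposition~\ref{ladder}. \qed

\subsection{Induction on the scale}\label{induction}

We say that a disc is \emph{unforked at scale $s$} if it has size at most $s$ and contains no fork of scale at most $s$.

\begin{prop}\label{unforked}
Let $\Omega\subset S^2$ be unforked at scale $s$.
\begin{itemize}
\item[(i)] If $\Omega$ is $T$-shallow, then it has cost $O(s+T)$.
\item[(ii)] With either orientation, $\partial\Omega$ is freely null-homotopic in $\Omega$ by a homotopy of width $O(s)$.
\end{itemize}
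\end{prop}

\begin{proof}
Let $c(s,T)\in[0,\infty]$ be the infimum of the numbers that bound the cost of all $T$-shallow discs unforked at scale $s$. Let $C_1$ be a universal constant for which Proposition~\ref{ladder}(ii) holds. We apply that proposition to two different chains.

By Lemma~\ref{branches}(ii), two children of the same disc are joined inside that disc by a path of $g$-length at most $33s$. Both have size at most $s$. Since $\Omega$ is unforked, at least one of them is $100s$-shallow. Form the first chain by passing, for as long as possible, to the unique child that is not $100s$-shallow. All its side branches are $100s$-shallow and unforked at scale $s$. Hence
\begin{equation}\label{rec1}
c(s,T)\leq c(s,100s)+C_1(s+T).
\end{equation}

Form the second chain by passing, for as long as possible, to the unique child of area greater than $s^2/2$. All its side branches are unforked at scale $s/\sqrt2$, and they are $100s$-shallow if $\Omega$ is. Hence
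\begin{equation}\label{rec2}
c(s,100s)\leq c(s/\sqrt2,100s)+101C_1s.
\end{equation}

Put $u(s)=c(s,100s)$. By~\eqref{rec2}, and by~\eqref{rec1} at scale $s/\sqrt2$,
\[
u(s)\leq u(s/\sqrt2)+202C_1s.
\]
For $s\leq s_0$ there are no branches, and $u(s)=O(s)$ by Lemma~\ref{holes}. Summing a geometric series gives $u(s)=O(s)$ for all $s$, with a constant that does not depend on $s_0$. Now (i) follows from~\eqref{rec1}, and (ii) follows from Proposition~\ref{ladder}(i) applied to the first chain.
\end{proof}

\subsection{Completing the proof}\label{assemble}

We distinguish two cases.

\medskip
\noindent{\bf Case 1:} There is no fork of scale at most $L$.
\medskip

Let $D$ be a very small geodesic disc and let $\Omega=S^2\setminus\inte D$. Then $\Omega$ is unforked at scale $L$. Contract $\partial D$ radially in $D$, and contract it in $\Omega$ by Proposition~\ref{unforked}(ii). Together these homotopies form a sweepout by loops of width $O(L)$.

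\medskip
\noindent{\bf Case 2:} There is a fork $(\Omega_1,\Omega_2,\zeta)$ of scale $s\leq L$.
\medskip

Let $N$ be a thin regular neighborhood of $\Omega_1\cup\zeta\cup\Omega_2$, and let $\Omega_3=S^2\setminus\inte N$. This is a disc of size at most $83L$. By Lemma~\ref{fork} it is $100s$-shallow.

None of the three discs contains a fork of scale at most $s$. Such a fork would be disjoint from $\Omega_1$ or from $\Omega_2$, and by Lemma~\ref{fork} that disc would be $100s$-shallow. Moreover $\Omega_3$ contains no fork of scale greater than $s$, because every disc in $\Omega_3$ is $100s$-shallow. Thus $\Omega_1$ and $\Omega_2$ are unforked at scale $s$, and $\Omega_3$ is unforked at scale $83L$. By Proposition~\ref{unforked}(i), $\Omega_3$ has cost $O(L)$.

Let $a,b$ be the positively oriented boundaries of $\Omega_1,\Omega_2$, based at the endpoints of $\zeta$, and let $A=S^2\setminus\inte(\Omega_1\cup\Omega_2)$. Push the loop $a\zeta b\bar\zeta$ onto $\partial N$, keeping it attached to its base point by a short arc, and contract it in $\Omega_3$. This is a based null-homotopy in $A$ of width $O(L)$. It follows that the free homotopy
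\[
a\ \simeq\ (a\zeta b\bar\zeta)(\zeta\bar b\bar\zeta)\ \simeq\ \zeta\bar b\bar\zeta\ \simeq\ \bar b
\]
can be carried out in $A$ with width $O(L)$.

By Proposition~\ref{unforked}(ii), $a$ contracts in $\Omega_1$ and $\bar b$ contracts in $\Omega_2$, with width $O(s)$. The three homotopies together start and end at constant loops. Only the contraction of $a$ meets $\inte\Omega_1$, so the induced map $S^2\to S^2$ has degree $\pm1$. Hence $W(F)=O(L)$, and Theorem~\ref{main1} is proved. \qed

\section{Proof of Theorem~\ref{main2}}

\subsection{A capped hyperbolic sphere}

Consider the thrice-punctured sphere $\mathbb H^2/\Gamma(2)$. The trace of an element of $\Gamma(2)$ is congruent to $2$ modulo $4$. So every closed geodesic has length at least $\ell_0=2\operatorname{arccosh}3$, and only finitely many have length $\ell_0$. One of these is the geodesic $c$ corresponding to
\[
\begin{pmatrix}1&2\\0&1\end{pmatrix}\begin{pmatrix}1&0\\2&1\end{pmatrix}=\begin{pmatrix}5&2\\2&1\end{pmatrix}.
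\]
It is a figure-eight curve with one transverse double point. It cuts the surface into two monogons $E_1,E_2$ and a bigon $E_3$, each containing one cusp. Put $a=\partial E_1$ and $b=\partial E_2$. As cycles, $c=\pm(a-b)$ and $\partial E_3=-(a+b)$.

The cusps have disjoint neighborhoods $\{r<r_1\}$ on which the metric is $dr^2+e^{2r}d\theta^2$, with $\theta\in\R/2\pi\Z$. Fix $r_0<r_1-\ell_0$. For $r\leq r_0$ replace $e^r$ by a smooth function $\rho$ on an interval $[r_*,r_0]$, with $\rho'>0$, with $\rho=e^r$ near $r_0$, and with $\rho=r-r_*$ near $r_*$. This closes each cusp with a smooth pole and defines a Riemannian metric $g$ on $S^2$.

The function $(r-r_*)^2$ is strictly convex on each cap $\{r<r_1\}$, so no closed geodesic lies in a cap. Hence a closed geodesic of length at most $\ell_0$ does not reach $\{r\leq r_0\}$. The same holds in the hyperbolic metric. Therefore $\lmin(g)=\ell_0$, and the shortest closed geodesics of $g$ are the finitely many hyperbolic ones.

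Each $E_i$ lifts to a convex polygon in the upper half-plane with its cusp at infinity, and this polygon is a union of vertical rays. So the coordinates $(r,\theta)$ extend over $E_i$, and $E_i=\{r\leq h_i(\theta)\}$ for a piecewise smooth function $h_i$. In the capped sphere put $E_i(t)=\{r\leq h_i(\theta)-t\}$ for $t\geq0$. Since the warping function is increasing, $|\partial E_i(t)|$ is continuous and strictly decreasing until it vanishes. Define
\[
z_t=\begin{cases}\partial E_1(-t)+\partial E_2(-t),&t\leq0,\\ -\partial E_3(t),&t\geq0.\end{cases}
\]
This is a continuous family of one-cycles. It vanishes for large $|t|$ and sweeps out the sphere with degree one. Moreover
\begin{equation}\label{strictmax}
z_0=a+b,\qquad|z_0|=\ell_0,\qquad|z_t|<\ell_0\ \text{ for }t\neq0.
\end{equation}

\subsection{Adding a one-form}

Choose a point on $a$ and a point on $b$, different from the double point and lying on no other shortest closed geodesic. Around them take disjoint small coordinate squares that miss the other shortest geodesics and meet $c$ in the segment $\{y=0\}$. Let $x$ increase along $a$ in the first square and along $b$ in the second. In each square put
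\[
\beta=-\varphi(x)\chi(y)\,dx,
\]
where $\varphi$ and $\chi$ have compact support, $\int\varphi=1$, and $\chi=1$ near $0$. Extend $\beta$ by zero. Then $\int_a\beta=\int_b\beta=-1$. The form $\beta$ is closed near every shortest closed geodesic of $g$, and its integral over each of them is zero. For small $\epsilon>0$ consider the Randers metric
\[
F_\epsilon(v)=\sqrt{g(v,v)}+\epsilon\beta(v).
\]

We claim that $\lmin(F_\epsilon)\geq\ell_0$ for small $\epsilon$. Otherwise there are $\epsilon_k\to0$ and closed geodesics $c_k$ of $F_{\epsilon_k}$ with $F_{\epsilon_k}(c_k)<\ell_0$. Since the metrics converge smoothly to $g$, these lengths are bounded away from zero, and a subsequence of $c_k$ converges smoothly to a shortest closed geodesic of $g$. For large $k$ the curve $c_k$ lies in a neighborhood of this limit on which $\beta$ is closed, and it is homotopic to the limit there. Thus $c_k$ is a reparametrized geodesic of $g$, and $\int_{c_k}\beta=0$. This gives $F_{\epsilon_k}(c_k)=|c_k|\geq\ell_0$, a contradiction.

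On the other hand,
\[
F_\epsilon(z_t)=|z_t|+\epsilon\int_{z_t}\beta.
\]
The integral is continuous in $t$ and equals $-2$ at $t=0$. Choose $\tau>0$ so that it is at most $-1$ for $|t|\leq\tau$. For these $t$ we have $F_\epsilon(z_t)\leq\ell_0-\epsilon$. For $|t|\geq\tau$, \eqref{strictmax} shows that $|z_t|$ is bounded above by a number less than $\ell_0$, and for small $\epsilon$ so is $F_\epsilon(z_t)$. Hence
\[
\dias(F_\epsilon)<\ell_0\leq\lmin(F_\epsilon)
\]
for all sufficiently small $\epsilon>0$. \qed

\appendix

\section{Lemmas on the auxiliary Riemannian metric}

\subsection{Proof of Lemma~\ref{dominate}}

Define
\[
g_x(v,v)=\frac{64}{|B_x^*|}\int_{B_x^*}\xi(v)^2\,d\xi.
\]
This is a smooth Riemannian metric. Let $\mu\geq F(v)$ be the maximum of $|\xi(v)|$ on $B_x^*$, attained at $\xi_0$. The set $\frac34\xi_0+\frac14B_x^*$ lies in $B_x^*$ and has measure $|B_x^*|/16$, and $|\xi(v)|\geq\mu/2$ on it. Hence $g_x(v,v)\geq\mu^2\geq F(v)^2$.

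For $\xi,\eta\in B_x^*$ the triangle with vertices $0,\xi,\eta$ lies in $B_x^*$, so $|\det(\xi,\eta)|\leq2|B_x^*|$. Therefore
\[
\det g_x=\frac{64^2}{2|B_x^*|^2}\int_{B_x^*}\int_{B_x^*}\det(\xi,\eta)^2\,d\xi\,d\eta\leq2\cdot64^2\,|B_x^*|^2.
\]
Integrating, $\area(g)\leq64\sqrt2\,\pi\area(F)\leq300\area(F)$. \qed

\subsection{Proof of Lemma~\ref{holes}}

Put $D_0=D\setminus\bigcup\inte H_i$ and fix $o\in\partial D$. A path from a point of $D_0$ to $\partial D$ can be rerouted along each $\partial H_i$ between its first and last visits. Hence every $z\in D_0$ is the endpoint of a path $\sigma_z\subset D_0$ starting at $o$, with $|\sigma_z|=O(s)$.

\medskip
\noindent\emph{Step 1. On a Riemannian two-sphere of area $O(s^2)$ and diameter $O(s)$, a loop of length $O(s)$ contracts, with fixed base point, through loops of length $O(s)$.}

Deform the loop to a polygon with short geodesic sides, and join its vertices to the base point by minimizing geodesics. It suffices to contract the resulting triangles one after another. Their sides are minimizing, so after cancelling backtracks each triangle is a point or a simple closed curve. A simple one bounds a disc whose intrinsic diameter is at most its perimeter plus twice the diameter of the sphere. Round off the corners and apply Theorem~\ref{lnr}.

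\medskip
\noindent\emph{Step 2. A loop $w\subset D_0$ based at $o$ with $|w|=O(s)$ has a based null-homotopy in $D$ of width at most $c+O(s)$.}

Let $\hat D$ be obtained from $D$ by replacing each $H_i$ with a round hemisphere whose equator has length $|\partial H_i|$. It has area $O(s^2)$ and diameter $O(s)$. Its double is a sphere with a piecewise smooth metric, whose only cone points have angle $\pi$ and come from the corners of $D$. This metric is bi-Lipschitz to a smooth one with a universal constant. Apply Step~1 and fold the double onto $\hat D$. We find that $w$ contracts in $\hat D$ through loops of length $O(s)$.

Approximate this homotopy by polygons in general position and move one vertex at a time. This gives loops $w=w_0,w_1,\dots,w_n$ in $\hat D$ of length $O(s)$, with $w_n$ constant, such that consecutive loops differ only on a parameter interval on which both lie in a very small ball. In $w_l$ replace each maximal arc in an open hemisphere by a shortest equatorial arc with the same endpoints, chosen by a fixed rule. This does not increase length, and produces a loop $w_l'\subset D_0$.

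The loops $w_l'$ and $w_{l+1}'$ differ only on an interval on which both lie in a small ball in $D_0$, or both lie in a thin collar of a single $\partial H_i$. In the first case they are joined by a homotopy of width $O(s)$. In the second case, push the two subpaths onto $\partial H_i$, which keeps their $g$-lengths $O(s)$, and use the bound on the cost of $H_i$. This gives a homotopy of width at most $c+O(s)$. Only one $H_i$ is used at a time, and Step~2 follows.

\medskip
\noindent\emph{Step 3.} Let $\alpha$ be a path in $D$ with endpoints on $\partial D$. After a small homotopy, $\alpha=\alpha_1\cdots\alpha_n$, where each $\alpha_l$ either lies in $D_0$ and has $|\alpha_l|\leq s$, or lies in some $H_i$ and has its endpoints on $\partial H_i$. Let $z_{l-1},z_l$ be the endpoints of $\alpha_l$.

The path $\sigma_{z_{l-1}}\alpha_l$ is homotopic to $\sigma_{z_l}$ with width at most $F(\alpha_l)+c+O(s)$. In the first case this follows from Step~2, applied to $\sigma_{z_{l-1}}\alpha_l\bar\sigma_{z_l}$. In the second case we first deform $\alpha_l$ inside $H_i$ to an arc of $\partial H_i$, and then apply Step~2.

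Doing this for $l=1,\dots,n$ in turn, we deform $\alpha$ to $\bar\sigma_{z_0}\sigma_{z_n}$ with width at most $F(\alpha)+c+O(s)$. The last path depends only on the endpoints of $\alpha$, and the lemma follows. \qed

\end{document}
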